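\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\R{\mathbf{R}}
\def\E{\mathbf{E}}
\def\V{\mathbf{V}}
\def\1{\mathbf{1}}
\def\PC{\mathcal{P}}
\def\LC{\mathcal{L}}
\def\WC{\mathcal{W}}
\def\DC{\mathcal{D}}
\def\FC{\mathcal{F}}
\def\ep{\epsilon}
\def\de{\delta}
\DeclareMathOperator{\Var}{\mathbf{Var}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Pf}{\par\noindent{\em Proof. }}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}
\title{L\'evy-Khintchine type operators under a one-sided Osgood condition:
test functions form a core, and the linear and nonlinear Markov semigroups are unique}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kolokoltsov proved that a L\'evy-Khintchine type operator with Lipschitz
coefficients, the L\'evy measures being compared in the Wasserstein metric, has an
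extension generating a Feller semigroup. We prove that the closure of the operator
from $C_c^\infty$ is already the generator. No smoothness or non-degeneracy is
assumed, and Lipschitz continuity is replaced by a single one-sided inequality with
an arbitrary Osgood modulus. This range of moduli is optimal. We deduce uniqueness
for the forward equation among signed measures, and a necessary and sufficient
condition for generating a semigroup that is quasi-contractive in the Wasserstein
metric. For distribution dependent coefficients, the nonlinear weak equation and the
nonlinear martingale problem are shown to be well posed under the analogous
inequality.
\end{abstract}

\paragraph{Key words.} Pseudo-differential generators, operator core,
Wasserstein-Kantorovich metric, Osgood condition, signed solutions, linear and
nonlinear Markov semigroups.

\section{Introduction and formulation of main results}\label{sec1}

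We write $\|\cdot\|$ for the sup-norm and $\Lip f$ for the Lipschitz constant of $f$.
The space $C_\infty$ consists of the continuous functions on $\R^d$ vanishing at
infinity, $C_b^\infty$ of the smooth functions bounded together with all their
derivatives, and $C_c^\infty$ of the smooth functions with compact support. The
integral of $f$ against a measure $\mu$ is $(f,\mu)$. The set $\PC_2$ of probability
laws on $\R^d$ with a finite second moment carries the quadratic
Wasserstein-Kantorovich metric $W_2$. For a random vector $\xi$ we denote by
$\LC(\xi)$ its law and by $\|\xi\|_k$ its $L^k$-norm, and we put
$\Var\xi=\E|\xi-\E\xi|^2$. Convolution with the centered Gaussian law of covariance
$tI$ is denoted by $H_t$.

Consider a family of generators of L\'evy processes $Y_t(p)$,
\begin{multline}\label{frozen}
L[p]f(x)=\frac12(G(p)\nabla,\nabla)f(x)+(b(p),\nabla f(x))\\
+\int\bigl(f(x+y)-f(x)-(\nabla f(x),y)\bigr)\nu(p,dy),
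\end{multline}
where $p$ runs through $\R^d$ (the linear case) or $\R^d\times\PC_2$ (the nonlinear
case). Except in Proposition \ref{propdiff}, we always assume that
\begin{equation}\label{bounded}
|b(p)|^2+\tr G(p)+\int|y|^2\nu(p,dy)\le M^2 .
\end{equation}
The letters $c,c_0,c_1,\dots$ stand for constants depending only on $d$ and $M$. We
are concerned with the operators $Lf(x)=L[x]f(x)$ and $L_\mu f(x)=L[x,\mu]f(x)$, and
with the equation
\begin{equation}\label{nonlin}
\frac{d}{dt}(f,\mu_t)=(L_{\mu_t}f,\mu_t),\quad f\in C_c^\infty,\qquad \mu_0=\mu .
\end{equation}

Kolokoltsov \cite{Ko} treated the case when $\sqrt G$, $b$ and $\nu$ are Lipschitz
continuous, the last one in the metric $W_2$ extended to L\'evy measures. He proved
that Euler approximations converge, that their limit solves \eqref{nonlin}, and that
in the linear case \emph{some extension} of $L$ generates a Feller semigroup. His
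theorems assert neither uniqueness nor that the \emph{closure} of $L$ is the
generator, which is the form in which the generation problem is posed at the start
of \cite{Ko}.

Several kinds of uniqueness have been obtained since. Guillen, Mou and \'Swi\c ech
\cite{GMS} proved a comparison principle for viscosity solutions when the L\'evy
measures are Lipschitz in a transport metric. Della Corte, Fuchs, Kraaij and Nendel
\cite{DFKN} proved one for integro-differential operators admitting suitable
couplings. Such principles lead to uniqueness for martingale problems \cite{CK}. Lim
and Teoh \cite{LT} characterized the transport stability of given Feller semigroups,
and proved well-posedness of L\'evy type mean-field equations in a class of solutions
stable under approximation. For stochastic equations driven by a fixed noise,
non-Lipschitz and one-sided conditions are well studied, see e.g. \cite{XZ},
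\cite{BLW}.

The core property asks for more than uniqueness of the process, since it amounts to
uniqueness among \emph{signed} measures. For degenerate diffusions it is classical
when $G$ has bounded second derivatives \cite[Section 8.2]{EK}, and cores for
diffusions with Lipschitz coefficients are studied in \cite{DR}. For first order
operators, Ambrosio and Bernard \cite{AB} proved uniqueness of signed solutions under
the two-sided Osgood condition. As far as we know, the core property has not been
established under the hypotheses of \cite{Ko}. Our aim is to prove it under much
weaker ones.

We measure the distance between the random parts of two L\'evy processes by
\begin{equation}\label{defW}
\WC^2(p,q)=\min\Var\bigl(Y_1(q)-Y_1(p)\bigr),
\end{equation}
the minimum being over all L\'evy processes in $\R^{2d}$ with the components $Y(p)$
and $Y(q)$. This optimal coupling problem is analysed by Kang and Lim \cite{KL}. The
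coupling of \cite[Proposition A.1]{Ko} shows that
\begin{equation}\label{Wupper}
\WC^2(p,q)\le\tr\bigl(\sqrt{G(p)}-\sqrt{G(q)}\bigr)^2+W_2^2(\nu(p,\cdot),\nu(q,\cdot)).
\end{equation}
We say that the coefficients are \emph{continuous} if $b(q)\to b(p)$ and
$\WC(p,q)\to0$ as $q\to p$. If $x$ and $z$ are the spatial components of $p$ and $q$,
we put
\[
\DC(p,q)=2(x-z,b(p)-b(q))+\WC^2(p,q).
\]
A \emph{modulus} is a continuous concave nondecreasing function $\kappa$ on
$[0,\infty)$ vanishing exactly at $0$. It is an \emph{Osgood modulus} if
$\int_0^1dr/\kappa(r)=\infty$.

Our main result reads as follows.

\begin{theorem}\label{thcore}
In the linear case, let $b$ be uniformly continuous and let
\begin{equation}\label{osgood}
\DC(x,z)\le|x-z|\,\kappa(|x-z|),\qquad x,z\in\R^d,
\end{equation}
with an Osgood modulus $\kappa$. Let $Jf(x)=\int(f(x+y)-f(x))\nu_1(x,dy)$, where the
finite measures $\nu_1(x,\cdot)$ (possibly zero) are uniformly bounded, tight and
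weakly continuous in $x$. Then

(i) the closure of $(L+J,C_c^\infty)$ in $C_\infty$ generates a conservative Feller
semigroup $T_t$, and the martingale problem for $(L+J,C_c^\infty)$ is well posed;

(ii) for every finite signed measure $\mu_0$, the equation
\[
(f,\mu_t)=(f,\mu_0)+\int_0^t((L+J)f,\mu_s)\,ds,\qquad f\in C_c^\infty,
\]
has exactly one solution among measurable families of signed measures with locally
bounded total variation, namely $\mu_t=\mu_0T_t$.
\end{theorem}

{\bf Remarks.} 1. By \eqref{Wupper}, every operator covered by
\cite[Theorem 1.1]{Ko} is covered here with a linear $\kappa$, the jumps outside the
unit ball being put into $J$.

2. The Osgood condition cannot be weakened. For any modulus $\kappa$, the drift
$b(x)=\frac12\kappa(\min(|x_1|,1))e_1$ with $G=0$, $\nu=0$ satisfies \eqref{osgood}.
If $\kappa$ is not Osgood, then $\dot x=b(x)$ has several solutions starting from the
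origin, and both (i) and (ii) fail.

3. In \eqref{osgood} the drift may compensate for a rough noise. Let $s$ be a bounded
function on $\R$ with $s'\in L^2(\R)$, and let $Z$ be a centered L\'evy process with
$\Var Z_1=1$. Take $b(x)=-\frac12e_1\int_0^{x_1}s'(r)^2dr$ and
$Y_t(x)=tb(x)+s(x_1)Z_t$. Then $\DC\le0$ by the Cauchy-Schwarz inequality, although
$s$ need not be H\"older continuous of any order above $1/2$.

\medskip
In the nonlinear case, the Euler approximations of \cite{Ko} with step $h$ are given
by $\LC(X^h(0))=\mu$ and
\begin{equation}\label{euler}
X^h(t)=X^h(kh)+Y^k_{t-kh}\bigl(X^h(kh),\LC(X^h(kh))\bigr),\qquad kh<t\le(k+1)h,
\end{equation}
where the $Y^k$ are copies of the family $Y$, independent of each other and of
$X^h(0)$. A c\`adl\`ag process $X$ solves the \emph{nonlinear martingale problem} if
$\mu_t=\LC(X(t))$ is a continuous curve in $\PC_2$ and
$f(X(t))-\int_0^tL_{\mu_s}f(X(s))\,ds$ is a martingale for each $f\in C_c^\infty$.

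\begin{theorem}\label{thnonlin}
In the nonlinear case, let $b$ be continuous and let
\begin{equation}\label{osgoodnl}
\DC\bigl((x,\mu),(z,\eta)\bigr)\le|x-z|\,\kappa(|x-z|)+W_2(\mu,\eta)\,\kappa(W_2(\mu,\eta))
\end{equation}
with an Osgood modulus $\kappa$. Then for each $\mu\in\PC_2$

(i) equation \eqref{nonlin} has exactly one solution $\mu_t=U_t\mu$ among continuous
curves in $\PC_2$; the maps $U_t$ form a semigroup of continuous transformations of
$\PC_2$, and $W_2(U_t\mu,U_t\eta)\le r(t)$, where $\dot r=\kappa(r)$,
$r(0)=W_2(\mu,\eta)$;

(ii) the nonlinear martingale problem with the initial law $\mu$ has a solution $X$,
which is unique in law;

(iii) as $h\to0$, $X^h$ converges to $X$ in law on the Skorohod space, and
$\LC(X^h(t))\to U_t\mu$ in $\PC_2$, locally uniformly in $t$.
\end{theorem}

The hypotheses of \cite[Theorem 1.2]{Ko} imply \eqref{osgoodnl} with a linear
$\kappa$, so the process constructed there is the only one. We make no claim about
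the rate of convergence, for which \cite{Ko} gives a bound in the Lipschitz case.

For linear moduli the one-sided inequality is also necessary.

\begin{theorem}\label{thiff}
In the linear case, let the coefficients be continuous, let $b$ be uniformly
continuous, and let $K\ge0$. The following are equivalent:

(a) $\DC(x,z)\le2K|x-z|^2$ for all $x,z$;

(b) the closure of $(L,C_c^\infty)$ generates a conservative Feller semigroup such
that $W_2(\mu T_t,\eta T_t)\le e^{Kt}W_2(\mu,\eta)$ for all $\mu,\eta\in\PC_2$;

(c) some extension of $(L,C_c^\infty)$ generates such a semigroup.
\end{theorem}

Inequality \eqref{osgood} gives
$\WC^2(x,z)\le|x-z|\bigl(\kappa(|x-z|)+2|b(x)-b(z)|\bigr)$. So the hypotheses of
Theorem \ref{thcore} imply that
\begin{equation}\label{half}
b\ \text{is uniformly continuous},\qquad
\sup_{|x-z|\le r}\WC^2(x,z)=o(r)\quad(r\to0).
\end{equation}
Most of our proof uses nothing else, and it yields the following statement.

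\begin{theorem}\label{thlip}
Assume \eqref{half}, and let $A$ be any generator of a Feller semigroup that extends
$(L,C_c^\infty)$. Then each Lipschitz function in the domain of $A$ lies in the domain
of the closure $\bar L$. In particular, if the semigroup preserves the set of
Lipschitz functions in $C_\infty$, then $A=\bar L$. For $d\ge2$ the first assertion
becomes false if $o(r)$ is replaced by $O(r)$.
\end{theorem}

Theorems \ref{thcore} and \ref{thnonlin} are proved in Sections \ref{sec2} and
\ref{sec3}. Section \ref{sec4} contains the proofs of Theorems \ref{thiff} and
\ref{thlip}, and removes \eqref{bounded} for diffusions with Lipschitz coefficients.
Elementary facts about couplings are collected in the Appendix.

\section{Proof of Theorem \ref{thcore}}\label{sec2}

In Steps 1--7 we assume only \eqref{bounded} and \eqref{half}. We show that a signed
measure annihilating the range of $1-L$ follows the Euler scheme during a time $\tau$
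up to an error $o(\tau)$. To this end we split an approximate solution of the backward
equation into a smooth part and a part with a small Lipschitz constant. This bounds the
error at time $\tau$ by the error at a much shorter time, and the bound improves under
iteration. The classical ingredients are mollifier commutators in the manner of
Friedrichs, Bernstein's use of the squared gradient as a subsolution, and McShane's
formula.

\medskip
{\bf Step 1} ({\it the dual problem}).

By Proposition \ref{propfrozen}, $L$ maps $C_c^\infty$ into $C_\infty$. Let $m$ be a
signed measure of total variation at most $1$ such that
\begin{equation}\label{annih}
(Lf-f,m)=0,\qquad f\in C_c^\infty .
\end{equation}
Cutting off extends this identity to $f\in C_b^\infty$. For bounded Lipschitz $f$ it
follows that
\begin{equation}\label{mlip}
|(f,m)|=|(f-H_1f,m)+(LH_1f,m)|\le c\Lip f .
\end{equation}

For a time step $h\in(0,1]$ put
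\[
Q[p]f(x)=\E f(x+Y_h(p)),\qquad Qf(x)=Q[x]f(x),
\]
and, for a scalar or vector function $F$,
\[
\V_pF(x)=\Var F(x+Y_h(p))=Q[p]|F|^2(x)-|Q[p]F(x)|^2 .
\]
For fixed $p$, the operator $Q[p]$ commutes with translations and derivatives. For
bounded $f$ and $nh\le1$ define
\[
\ell(f)=(Qf-f-hf,m),\qquad
\ell_n(f)=\sum_{k=0}^{n-1}\ell(Q^kf)=\Bigl(Q^nf-f-h\sum_{k=0}^{n-1}Q^kf,\,m\Bigr).
\]
By \eqref{annih}, \eqref{mlip} and Proposition \ref{propfrozen},
\begin{equation}\label{trivial}
|\ell_n(f)|\le3\|f\|,\qquad|\ell_n(f)|\le c\sqrt{nh}\,\Lip f,\qquad
|\ell(f)|\le ch^2\sum_{i=2}^4\|\nabla^if\|,
\end{equation}
the last bound holding for $f\in C_b^\infty$. Changing the order of summation shows
that
\begin{equation}\label{duhamel}
u_{k+1}=Qu_k+e_k\quad\Longrightarrow\quad
\sum_{k=0}^{n-1}\ell(u_k)=\ell_n(u_0)+\sum_{k=0}^{n-1}\ell_{n-1-k}(e_k).
\end{equation}
Finally, for $\tau\le 1$ set
\[
\Xi_h(\tau)=\sup\{|\ell_n(f)|:\ nh\le\tau,\ f\ \text{bounded},\ \Lip f\le1\},\qquad
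\Xi(\tau)=\limsup_{h\to0}\Xi_h(\tau).
\]
We know from \eqref{trivial} that $\Xi(\tau)\le c\sqrt\tau$. Steps 2--7 improve this
as follows.

\begin{prop}\label{propkey}
Under \eqref{half} and \eqref{annih}, $\Xi(\tau)=o(\tau)$ as $\tau\to0$.
\end{prop}

{\bf Step 2} ({\it a smooth approximate solution}).

Fix $\de\in(0,1]$. By \eqref{half} and \eqref{bounded} there is $B\ge1$ such that
\begin{equation}\label{deltaB}
|b(x)-b(y)|\le\de+Br,\qquad\WC^2(x,y)\le r(\de+Br),\qquad r=|x-y| .
\end{equation}
Put $\tau_0=(\de/2B)^2$ and take parameters with
\begin{equation}\label{param}
0<\tau\le\tau_0,\qquad\de\tau\le\rho\le\sqrt\tau,\qquad h\le\rho^2,\qquad nh\le\tau .
\end{equation}
Then $B\rho\le\de$, $(1+2Bh)^n\le2$ and
\[
\ep:=\de\tau/\rho\le1 .
\]
We stress that the constants $c$ do not depend on $\de,B,\tau,\rho,h$.

Given two points $x,y$, we write $z=y-x$, $r=|z|$, $\lambda=1+r/\rho$ and
$\Delta=Y_h(y)-Y_h(x)$, the two processes being coupled optimally. By \eqref{deltaB}
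and Proposition \ref{propfrozen},
\begin{equation}\label{Delta}
|\E\Delta|\le h(\de+Br)\le h\de\lambda,\qquad\Var\Delta\le hr(\de+Br)\le h\de r\lambda .
\end{equation}
Hence $\E|\Delta|^2\le2h\de\rho\lambda^2$, and
\begin{equation}\label{dist}
\E|z+\Delta|\le|\E\Delta|+\sqrt{r^2+\Var\Delta}\le r+2h(\de+Br)\le r+2h\de\lambda .
\end{equation}

Let $N$ be a standard Gaussian vector and define $\tilde Qw(x)=\E\,Q[x+\rho N]w(x)$.
We may use the same $N$ at the points $x$ and $y$, because \eqref{deltaB} is
translation invariant. So \eqref{dist} gives
\[
\tilde Qw(y)-\tilde Qw(x)\le\bigl((1+2Bh)r+2h\de\bigr)\Lip w .
\]
Let $f$ be bounded with $\Lip f\le1$. Applying Proposition \ref{propmcshane}
repeatedly, we get bounded functions $w_0=f,w_1,\dots,w_n$ such that
\begin{equation}\label{w}
\Lip w_k\le(1+2Bh)^k\le2,\qquad\|w_{k+1}-\tilde Qw_k\|\le4h\de .
\end{equation}
For $j\ge1$ put $H^{(j)}=H_{\rho^2/j}$ and $v^j_k=H^{(j)}w_k$. Then
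$\|\nabla v_k^j\|\le2$ and $\|\nabla^2v_k^j\|\le c\sqrt j/\rho$. The approximate
solution is $v_k=v_k^1$, and the other $v_k^j$ serve to estimate it. From
\eqref{commut} and \eqref{Delta} we obtain, with $r=|q-p|$ and $\lambda=1+r/\rho$,
\begin{equation}\label{comm}
|(Q[q]-Q[p])v^j_k(x)|\le\sqrt{h\de r\lambda\,\V_p(\nabla v^j_k)(x)}+c\sqrt j\,h\de\lambda^2 .
\end{equation}

Let $\zeta_1,\zeta_2,\dots$ be independent centered Gaussian vectors, $\zeta_j$ having
the covariance $\rho^2I/(j(j+1))$. Put $Z_1=0$ and $Z_{j+1}=Z_j+\zeta_j$. Then
$H^{(j)}w(x)=\E H^{(j+1)}w(x+\zeta_j)$, and for fixed $p$
\begin{equation}\label{gauss}
H^{(j)}(\tilde Q-Q[p])w(x)=\E\,\bigl(Q[x+(j+1)\zeta_j]-Q[p]\bigr)H^{(j+1)}w(x+\zeta_j).
\end{equation}
Indeed, the left side equals $\E(Q[x+\xi+\rho N]-Q[p])w(x+\xi)$, where $\xi$ is
Gaussian with covariance $\rho^2I/j$ and independent of $N$. The vector
$\zeta=(\xi+\rho N)/(j+1)$ is distributed as $\zeta_j$. The vector $\xi-\zeta$ is
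uncorrelated with $\zeta$ and has the covariance $\rho^2I/(j+1)$. Integrating it out
gives \eqref{gauss}.

Define
\[
F_{k,p}=w_{k+1}-Q[p]w_k,\qquad S^j_k(p)=\E\,\V_p(\nabla v_k^j)(p+Z_j).
\]
We claim that for any scalar or vector function $\Theta$ of
$\zeta_1,\dots,\zeta_{j-1}$,
\begin{equation}\label{basic}
\E\bigl|\Theta\,H^{(j)}F_{k,p}(p+Z_j)\bigr|\le
c\|\Theta\|_4\Bigl(\sqrt{h\de\rho\,S_k^{j+1}(p)}+\sqrt j\,h\de\Bigr).
\end{equation}
By \eqref{w} and \eqref{gauss}, the left side is at most
\[
4h\de\,\E|\Theta|+\E|\Theta|\,\bigl|(Q[q]-Q[p])v_k^{j+1}(p+Z_{j+1})\bigr|,\qquad
q=p+Z_j+(j+1)\zeta_j .
\]
Here $q-p$ is Gaussian with covariance $2\rho^2I$, so the moments of
$\lambda=1+|q-p|/\rho$ depend only on $d$. Now \eqref{basic} follows from
\eqref{comm}, the bound $r\lambda\le\rho\lambda^2$ and H\"older's inequality.

\medskip
{\bf Step 3} ({\it a weight of Bernstein type}).

Put
\[
\Phi_k^j(p)=\E|\nabla v_k^j(p+Z_j)|^2,\qquad
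\Phi_k=\sum_{j\ge1}2^{-j}\Phi_k^j,\qquad S_k=\sum_{j\ge1}2^{-j}S_k^j .
\]
The bounds on $\nabla v_k^j$ and $\nabla^2v_k^j$, together with
$\V_pF\le M^2h(\Lip F)^2$, give
\begin{equation}\label{PhiS}
0\le\Phi_k\le4,\qquad\Lip\Phi_k\le c/\rho,\qquad0\le S_k\le\min(4,ch/\rho^2).
\end{equation}
The variance is a convex function of a random variable, and $|\cdot|^2$ is
$4$-Lipschitz on the ball of radius $2$. Hence $\V_p\Phi_k(p)\le16S_k(p)$.

We have $\nabla v^j_{k+1}=Q[p]\nabla v^j_k+\nabla H^{(j)}F_{k,p}$, and the first two
of these three vectors have length at most $2$. Therefore
\[
|\nabla v^j_{k+1}|^2\le Q[p]|\nabla v^j_k|^2-\V_p(\nabla v^j_k)+4|\nabla H^{(j)}F_{k,p}| .
\]
Evaluating at $p+Z_j$ and taking expectations, we get
\[
\Phi^j_{k+1}(p)\le Q\Phi^j_k(p)-S^j_k(p)+4\E|\nabla H^{(j)}F_{k,p}(p+Z_j)| .
\]
Differentiating the Gaussian density gives
$\nabla H^{(j)}F(x)=\E\,\Theta H^{(j+1)}F(x+\zeta_j)$ with
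$\Theta=j(j+1)\zeta_j/\rho^2$, and $\|\Theta\|_4\le cj/\rho$. By \eqref{basic} with
$j+1$ in place of $j$, the last term above does not exceed
\[
\frac{cj}{\rho}\Bigl(\sqrt{h\de\rho\,S_k^{j+2}(p)}+\sqrt j\,h\de\Bigr)
\le\frac18S_k^{j+2}(p)+cj^2\frac{h\de}{\rho}.
\]
Since $\sum_j2^{-j}S_k^{j+2}\le4S_k$, summation over $j$ yields
\[
\Phi_{k+1}\le Q\Phi_k-\tfrac12S_k+c_1h\de/\rho .
\]
Define $a_k=c_2-\Phi_k+c_1kh\de/\rho$, and note that $kh\de/\rho\le\ep\le1$. If $c_2$
is large enough, then
\begin{equation}\label{weight}
1\le a_k\le c,\quad\Lip(\log a_k)\le1/\rho,\quad
Qa_k\le a_{k+1}-\tfrac12S_k,\quad\V_pa_k(p)\le16S_k(p).
\end{equation}

\medskip
{\bf Step 4} ({\it the defect of the approximate solution}).

Let $g_k=v_{k+1}-Qv_k$, so that $g_k(x)=H^{(1)}F_{k,x}(x)$. Put
\[
\phi(r)=\rho(1-e^{-r/\rho}),\qquad\Sigma=S_k(x)+S_k(y).
\]
Note that $\frac12\min(r,\rho)\le\phi(r)\le\min(r,\rho)$. We claim that for all $x,y$
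\begin{equation}\label{defect}
|g_k(y)-g_k(x)|\le c\sqrt{h\de\,\phi(r)\,\Sigma}+ch\de .
\end{equation}
If $r\ge\rho$, apply \eqref{basic} with $j=1$ and $\Theta=1$ at each of the two
points. If $r\le\rho$, write
\[
g_k(y)-g_k(x)=\bigl[H^{(1)}F_{k,x}(y)-H^{(1)}F_{k,x}(x)\bigr]+(Q[x]-Q[y])v_k(y).
\]
By \eqref{comm}, the last term is bounded by $c\sqrt{h\de rS_k^1(y)}+ch\de$. Shifting
the Gaussian density shows that the square bracket equals
$\E\,\Theta H^{(2)}F_{k,x}(x+\zeta_1)$, where
\[
\Theta=\exp\bigl\{(2(z,\zeta_1)-r^2)/\rho^2\bigr\}-1,\qquad
\|\Theta\|_4\le cr/\rho\le c\sqrt{r/\rho}.
\]
By \eqref{basic} with $j=2$, it is bounded by $c\sqrt{h\de rS_k^3(x)}+ch\de$. This
proves \eqref{defect}.

\medskip
{\bf Step 5} ({\it a correction with a small Lipschitz constant}).

The function
\[
\Omega_k(x,y)=(a_k(x)+a_k(y))\,\phi(|x-y|)
\]
is a metric. Indeed, $\phi(r+s)=\phi(r)+e^{-r/\rho}\phi(s)$, and
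$a_k(x)e^{-|x-x'|/\rho}\le a_k(x')$ by \eqref{weight}. Hence
\[
a_k(x)\phi(|x-y|)\le a_k(x)\phi(|x-x'|)+a_k(x')\phi(|x'-y|),
\]
and it remains to add the same inequality with $x$ and $y$ interchanged.

We next estimate the effect of one coupled step on this metric. Let $x\ne y$. By the
concavity of $\phi$, by \eqref{dist}, and since $\lambda\phi'(r)\le1$,
\[
\E\phi(|z+\Delta|)\le\phi(r)+2h\de .
\]
Concavity also gives $|\phi(s)-\phi(r)|\le|s-r|\phi(r)/r$ for all $s\ge0$. As
$\lambda\phi(r)/r\le2$, we get from \eqref{Delta}
\[
\Var\phi(|z+\Delta|)\le\frac{\phi(r)^2}{r^2}\bigl(h\de r\lambda+h^2\de^2\lambda^2\bigr)
\le2h\de\phi(r)+4h^2\de^2 .
\]
Write the mean of the product $a_k(x+Y_h(x))\phi(|z+\Delta|)$ as the product of the
means plus the covariance, and do the same at $y$. The Cauchy-Schwarz inequality,
\eqref{weight} and $\Sigma\le8$ then yield
\begin{multline}\label{metricstep}
\E\,\Omega_k(x+Y_h(x),y+Y_h(y))\\
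\le\Omega_{k+1}(x,y)-\tfrac12\phi(r)\Sigma+c\sqrt{h\de\phi(r)\Sigma}+ch\de .
\end{multline}

We now construct bounded functions $\tilde v_0=0,\tilde v_1,\dots,\tilde v_n$ such
that
\begin{equation}\label{corr}
\tilde v_k(y)-\tilde v_k(x)\le\ep\,\Omega_k(x,y),\qquad
\tilde v_{k+1}=Q\tilde v_k-g_k+e_k,\qquad\|e_k\|\le ch\rho/\tau .
\end{equation}
Given $\tilde v_k$, let $U=Q\tilde v_k-g_k$. By \eqref{metricstep}, \eqref{defect} and
$\ep\le1$,
\begin{align*}
U(y)-U(x)&\le\ep\,\Omega_{k+1}(x,y)-\tfrac\ep2\phi(r)\Sigma+c\sqrt{h\de\phi(r)\Sigma}+ch\de\\
&\le\ep\,\Omega_{k+1}(x,y)+ch\de/\ep .
\end{align*}
Since $\de/\ep=\rho/\tau$, Proposition \ref{propmcshane} provides $\tilde v_{k+1}$.
Note that \eqref{corr} implies $\Lip\tilde v_k\le c\ep$.

\medskip
{\bf Step 6} ({\it passing to a shorter time}).

The functions $u_k=v_k+\tilde v_k$ satisfy $u_{k+1}=Qu_k+e_k$ and
$\|u_0-f\|\le c\rho$. So \eqref{duhamel} and \eqref{trivial} give
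\begin{equation}\label{split}
|\ell_n(f)|\le c\rho+\Bigl|\sum_{k<n}\ell(u_k)\Bigr|
\le c\rho+ch\rho^{-3}+\Bigl|\sum_{k<n}\ell(\tilde v_k)\Bigr| .
\end{equation}
By \eqref{defect} and \eqref{PhiS},
\[
|g_k(y)-g_k(x)|\le ch\sqrt{\de r}/\rho+ch\de\le h\ep\rho^{-2}r+ch\de/\ep .
\]
Proposition \ref{propmcshane} therefore allows us to rewrite the recursion in
\eqref{corr} as
\[
\tilde v_{k+1}=Q\tilde v_k+g'_k+e'_k,\qquad\Lip g'_k\le h\ep\rho^{-2},\qquad
\|e'_k\|\le ch\rho/\tau,
\]
with bounded $g_k'$. Divide $\{0,\dots,n-1\}$ into at most $3\tau/\rho^2$ blocks of
consecutive integers, each of length at most $\rho^2/h$. Apply \eqref{duhamel} on one
block. The initial function contributes at most $c\ep\,\Xi_h(\rho^2)$, the terms
$g'_k$ together at most $\ep\,\Xi_h(\rho^2)$, and the terms $e'_k$ together at most
$c\rho^3/\tau$. Thus
\[
\Bigl|\sum_{k<n}\ell(\tilde v_k)\Bigr|\le c\ep\tau\rho^{-2}\,\Xi_h(\rho^2)+c\rho .
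\]
Insert this into \eqref{split}, take the supremum over $f$ and $n$, and let $h\to0$.
The result is
\begin{equation}\label{recursion}
\Xi(\tau)\le c_0\bigl(\rho+\de\tau^2\rho^{-3}\,\Xi(\rho^2)\bigr),\qquad
\tau\le\tau_0,\quad\de\tau\le\rho\le\sqrt\tau .
\end{equation}

\medskip
{\bf Step 7} ({\it iteration}).

Let $\de$ be so small that $c_0\de^{1/3}\le1/2$. Suppose that
$\Xi(\tau)\le A\tau^\beta$ on $(0,\tau_0]$, where $1/2\le\beta<1$. Put
$\beta'=1/(2-\beta)$. The choice $\rho=\de^{1/3}\tau^{\beta'}$ is admissible in
\eqref{recursion}. Since $2+(2\beta-3)\beta'=\beta'$, it gives
\[
\Xi(\tau)\le c_0\bigl(\de^{1/3}+A\de^{2\beta/3}\bigr)\tau^{\beta'}
\le\bigl(c_0\de^{1/3}+A/2\bigr)\tau^{\beta'},\qquad\tau\le\tau_0 .
\]
Start from $\Xi(\tau)\le c\sqrt\tau$ and iterate. The exponents
$\frac12,\frac23,\frac34,\dots$ tend to $1$, and the constants tend to
$2c_0\de^{1/3}$. Hence $\Xi(\tau)\le2c_0\de^{1/3}\tau$ for $\tau\le\tau_0$. As $\de$
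is arbitrarily small, Proposition \ref{propkey} is proved.

\medskip
{\bf Step 8} ({\it the Osgood condition and the end of the proof}).

Now assume \eqref{osgood}. For $\theta>0$ put
\[
\psi(r)=\int_0^{\min(r,1)}\frac{ds}{\kappa(s)+\theta}.
\]
This function is concave, nondecreasing and $\theta^{-1}$-Lipschitz, and
$\psi(|x-y|)$ is a metric. Let $\FC$ be the set of functions that are $1$-Lipschitz
for this metric. The number $\Lambda=\sup_{f\in\FC}(f,m)$ is finite by \eqref{mlip}.

With $z$, $r>0$ and $\Delta$ as before, \eqref{osgood} says that
$\E|z+\Delta|^2\le r^2+hr\kappa(r)+|\E\Delta|^2$. Hence
\[
\E|z+\Delta|\le r+h\kappa(r)+\min\bigl(|\E\Delta|,|\E\Delta|^2/r\bigr).
\]
The last term is $o(h)$ uniformly in $x,y$: use the uniform continuity of $b$ if
$r\le\sqrt h$, and its boundedness otherwise. Also $\psi(r+h\kappa(r))\le\psi(r)+h$.
So, for small $h$, Jensen's inequality gives $\E\psi(|z+\Delta|)\le\psi(r)+2h$ for
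all $x,y$.

Let $h=\tau/n$ with $n$ large, and let $f\in\FC$. By induction,
$Q^nf(y)-Q^nf(x)\le\psi(r)+2\tau$. Proposition \ref{propmcshane} then shows that
$(Q^nf,m)\le\Lambda+2\tau$. On the other hand, by \eqref{consist},
\begin{equation}\label{elln}
\bigl|\ell_n(f)-(Q^nf-(1+\tau)f,m)\bigr|\le c\tau^{3/2}\Lip f .
\end{equation}
Letting $n\to\infty$ and taking the supremum over $f\in\FC$, we get
\[
(1+\tau)\Lambda\le\Lambda+2\tau+\theta^{-1}\bigl(\Xi(\tau)+c\tau^{3/2}\bigr).
\]
By Proposition \ref{propkey}, $\Lambda\le2$ for every $\theta$. If
$|f(x)-f(y)|\le\min(|x-y|,1)$ for all $x,y$, then $\pm\psi(1)f\in\FC$ by concavity, so
$|(f,m)|\le2/\psi(1)$. The Osgood condition means that $\psi(1)\to\infty$ as
$\theta\to0$. Thus $m=0$.

By the Hahn-Banach theorem, $(1-L)C_c^\infty$ is dense in $C_\infty$. The operator $L$
satisfies the positive maximum principle, so its closure generates a Feller semigroup
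by the Hille-Yosida theorem in the form \cite[Theorem 4.2.2]{EK}. The operator $J$ is
bounded on $C_\infty$ and satisfies the same principle. Hence
$(\alpha-L-J)C_c^\infty$ is dense for $\alpha>\|J\|$, and the closure of $L+J$
generates a Feller semigroup $T_t$. It is conservative, because
$(L+J)\chi(\cdot/R)\to0$ boundedly and pointwise as $R\to\infty$ if
$\chi\in C_c^\infty$ equals $1$ near the origin. The martingale problem for a core of
a conservative Feller generator is well posed \cite[Theorems 4.2.7 and 4.4.1]{EK}.
This proves (i).

The equation in (ii) extends by closure to all $f$ in the domain of the generator. For
such $f$ the function $s\mapsto(T_{t-s}f,\mu_s)$ is then constant on $[0,t]$, which
proves (ii).

\section{Proof of Theorem \ref{thnonlin}}\label{sec3}

{\bf Step 1} ({\it stability of approximate solutions}).

Let $\bar\mu_t$, $t\in[0,T]$, be a curve in $\PC_2$. We call a family of laws $\mu_t$
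with bounded second moments an \emph{$\ep$-solution in the environment} $\bar\mu_t$ if
there are random vectors $X_t,\bar X_t$ with $\LC(X_t)=\mu_t$ and
$\|X_t-\bar X_t\|_2\le\ep$ such that the following holds. For each $f\in C_b^\infty$
the function $(f,\mu_t)$ is continuous, and
\[
\frac d{dt}(f,\mu_t)=\E\,L[\bar X_t,\bar\mu_t]f(X_t)
\]
outside a fixed finite set of times. In the linear case the environment is omitted.

The next estimate comes from differentiating a transport cost through its dual
potentials, an idea used for Markov processes in \cite{ACJ} and \cite{LT}. Gaussian
smoothing makes it applicable to arbitrary weak solutions.

\begin{prop}\label{propstab}
Let the coefficients be continuous, and let $\mu_t,\mu'_t$ be $\ep$-solutions in the
environments $\bar\mu_t,\bar\mu'_t$. Suppose that
\[
\DC\bigl((x,\bar\mu_t),(z,\bar\mu'_t)\bigr)\le\omega(|x-z|^2)+\beta(t),
\]
where $\omega$ is continuous, concave and nondecreasing, $\omega(0)=0$, and
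$\beta\ge0$ is bounded and measurable. Then $w(t)=W_2(\mu_t,\mu'_t)$ satisfies
\begin{equation}\label{stab}
w^2(t)\le w^2(0)+\int_0^t\bigl[\omega\bigl((w(s)+2\ep)^2\bigr)+\beta(s)+8M\ep\bigr]ds .
\end{equation}
\end{prop}

\Pf Fix $\sigma,R>0$ and write $H=H_{\sigma^2}$. Let $\Gamma(t)\le w^2(t)$ be the
optimal transport cost between $\mu_tH$ and $\mu'_tH$ for the cost function
$\min(|x-z|^2,R)$. By the Kantorovich duality \cite[Theorem 5.10]{Vi},
\[
\Gamma(t)=\max\bigl[(H\varphi,\mu_t)+(H\psi,\mu'_t)\bigr],
\]
the maximum being over continuous $\varphi,\psi$ bounded by $R$ and such that
$\varphi(x)+\psi(z)\le\min(|x-z|^2,R)$. The first and second derivatives of $H\varphi$
and $H\psi$ are bounded uniformly over such pairs, so $\Gamma$ is Lipschitz.

Let $t\in(0,T)$ be a point of differentiability of $\Gamma$ outside the exceptional
sets, and let $\varphi,\psi$ be optimal at time $t$. The function
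$s\mapsto(H\varphi,\mu_s)+(H\psi,\mu'_s)$ touches $\Gamma$ from below at $t$. Omitting
the index $t$, we thus have
\[
\Gamma'(t)=\E L[p]H\varphi(X)+\E L[p']H\psi(X'),\qquad
p=(\bar X,\bar\mu),\quad p'=(\bar X',\bar\mu').
\]
Adjoin to each of the pairs $(X,\bar X)$ and $(X',\bar X')$ a Gaussian vector, $\xi$
or $\xi'$, of covariance $\sigma^2I$ and independent of that pair. By gluing, realize
both triples on one space so that $(X+\xi,X'+\xi')$ is an optimal coupling for
$\Gamma(t)$. Put $Z=X+\xi-X'-\xi'$ and $\bar Z=\bar X-\bar X'$. Then
$\|Z-\bar Z\|_2\le\ep_1:=2\ep+2\sigma\sqrt d$.

For fixed values of these variables, the optimal coupling of $Y(p)$ and $Y(p')$ and
Jensen's inequality give
\begin{multline*}
Q[p]\varphi(X+\xi)+Q[p']\psi(X'+\xi')\\
\le\min\bigl(|Z|^2+h\DC(p,p')+4Mh|Z-\bar Z|+4M^2h^2,\ R\bigr)\\
\le\min(|Z|^2,R)+h\bigl[\omega(\1_{|Z|^2<R}|\bar Z|^2)+\beta(t)+4M|Z-\bar Z|+4M^2h\bigr].
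\end{multline*}
The expectation of the left side is $\Gamma(t)+h\Gamma'(t)+O(h^2)$ by \eqref{consist}.
Moreover $\E\min(|Z|^2,R)=\Gamma(t)$ and
$\|\1_{|Z|^2<R}\bar Z\|_2\le\sqrt{\Gamma(t)}+\ep_1$. Letting $h\to0$ and using the
concavity of $\omega$, we obtain
\[
\Gamma'(t)\le\omega\bigl((w(t)+\ep_1)^2\bigr)+\beta(t)+4M\ep_1 .
\]
Integrate in $t$, then let $\sigma\to0$ and $R\to\infty$. In this limit
$\Gamma(t)\to w^2(t)$, and \eqref{stab} follows.

\medskip
{\bf Step 2} ({\it uniqueness}).

Under the hypotheses of Theorem \ref{thnonlin} the coefficients are continuous. Put
$\omega(u)=\sqrt u\,\kappa(\sqrt u)$. This function is concave, since
$2\omega'(r^2)=\kappa(r)/r+\kappa'(r)$ is nonincreasing, and
$\int_0^1du/\omega(u)=\infty$.

Equation \eqref{nonlin} extends to $f\in C_b^\infty$ by cutting off. So each
continuous solution is a $0$-solution with itself as the environment. For two
solutions, \eqref{stab} with $\beta=\omega(w^2)$ reads
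\[
w^2(t)\le w^2(0)+2\int_0^t\omega(w^2(s))\,ds .
\]
The Bihari-Osgood lemma gives $w(t)\le r(t)$, where $\dot r=\kappa(r)$ and
$r(0)=w(0)$. This proves the uniqueness and the estimate in (i). Once existence is
known, they imply the semigroup property and the continuity of $U_t$.

Two solutions of the nonlinear martingale problem with the same initial law therefore
have the same marginals $\mu_t$. Suppose that their joint laws at times
$t_1<\dots<t_k$ coincide. Multiply both path laws by the same bounded density
depending only on $X(t_1),\dots,X(t_k)$. For $t\ge t_k$, the marginals of the new laws
are $0$-solutions in the common environment $\mu_t$, and they agree at $t_k$. By
\eqref{stab} with $\beta=0$, they agree at all later times. By induction on $k$, all
finite-dimensional distributions coincide.

\medskip
{\bf Step 3} ({\it existence and convergence}).

For $h\le1$, the laws $\mu^h_t$ of \eqref{euler} form an $M\sqrt h$-solution in the
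environment $\mu^h_{kh}$, where $kh\le t<(k+1)h$ and $\bar X_t=X^h(kh)$. For
$h'\le h$, apply \eqref{stab} to $\mu^h$ and $\mu^{h'}$ with $\ep=M\sqrt h$ and
$\beta=\omega((w+2\ep)^2)$. On $[0,T]$ the function $w$ is bounded uniformly in
$h,h'$. Hence
\[
w^2(t)\le o(1)+2\int_0^t\omega(w^2(s))\,ds,\qquad h\to0 .
\]
By the Bihari-Osgood lemma, $\mu^h$ is a Cauchy family in $C([0,T],\PC_2)$. Let
$\mu_t$ be its limit.

By \eqref{bounded}, $\E|X^h(\theta+s)-X^h(\theta)|^2\le cs$ for bounded stopping times
$\theta$ and $s\le1$. So the laws of $X^h$ are tight by Aldous' criterion. Every limit
point $X$ is continuous in probability and has the marginals $\mu_t$. For
$f\in C_c^\infty$ the processes
\[
f(X^h(t))-\int_0^tL[\bar X_s,\LC(\bar X_s)]f(X^h(s))\,ds
\]
are martingales. By the continuity of the coefficients and tightness, the integrand
differs from $L_{\mu_s}f(X^h(s))$ by a bounded quantity that tends to zero in
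probability. The function $L_{\mu_s}f(x)$ is bounded and continuous in $(s,x)$, so the
martingale property passes to the limit. Thus $X$ solves the nonlinear martingale
problem, and $\mu_t$ solves \eqref{nonlin}. By Step 2 the limit point is unique, which
gives (iii) and completes the proof.

\section{Contractivity and the domain of the generator}\label{sec4}

We start with a remark on an arbitrary Feller semigroup $T_t$ whose generator extends
$(L,C_c^\infty)$, the coefficients being continuous. The identity
\begin{equation}\label{dynkin}
T_tf=f+\int_0^tT_sLf\,ds
\end{equation}
extends to $f\in C_b^\infty$ by cutting off, so $T_t$ is conservative. The functions
$f_\theta(y)=|y|^2/(1+\theta|y|^2)$ satisfy $Lf_\theta\le c(1+f_\theta)$ for all
$\theta>0$. By Gronwall's lemma, the second moments of $\mu T_t$ are locally bounded
in $t$ for $\mu\in\PC_2$. Consequently $\mu T_t$ is a $0$-solution, and
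\eqref{dynkin} also holds for linear $f$.

\medskip\noindent
{\em Proof of Theorem \ref{thiff}.} Statement (a) implies (b) by Theorem \ref{thcore},
Proposition \ref{propstab} with $\omega(u)=2Ku$, and Gronwall's lemma. Clearly (b)
implies (c).

Assume (c) and fix $x,z$. By \eqref{dynkin}, the mean of $\de_xT_t$ is $x+tb(x)+o(t)$.
Let $\pi_t$ be an optimal coupling of the centered versions of $\de_xT_t$ and
$\de_zT_t$. The squared $W_2$-distance of two laws is the squared distance of their
means plus the squared $W_2$-distance of their centered versions. So (c) gives
\begin{equation}\label{necess}
\limsup_{t\to0}\frac1t\int|y-y'|^2\pi_t(dy\,dy')\le2K|x-z|^2-2(x-z,b(x)-b(z)).
\end{equation}
Let $\Pi_t$ be the compound Poisson law on $\R^{2d}$ with the jump measure $\pi_t/t$.
Since $\pi_t$ is centered, $\int|y-y'|^2d\Pi_t=t^{-1}\int|y-y'|^2d\pi_t$. By
\eqref{dynkin} with $f(y)=e^{i(\xi,y)}$, the characteristic exponents of the two
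marginals of $\Pi_t$ converge as $t\to0$ to those of $Y_1(x)-b(x)$ and $Y_1(z)-b(z)$.
Hence $\Pi_t$ has a weak limit point, which is an infinitely divisible coupling of
these two laws. By Fatou's lemma, the left side of \eqref{necess} is at least
$\WC^2(x,z)$. This is (a).

\medskip\noindent
{\em Proof of Theorem \ref{thlip}.} Let $u$ be a Lipschitz function in the domain of
$A$. The range of $1-\bar L$ is closed and $1-A$ is injective. So it suffices to show
that $(Au-u,m)=0$ for each $m$ as in Step 1 of Section \ref{sec2}.

Fix $\de$, and take $B$ as in \eqref{deltaB}. Proposition \ref{propstab} applies to
$\de_xT_t$ and to the laws of the Euler scheme started at $x$, with $\ep=M\sqrt h$,
$\beta=0$ and $\omega(s)=3(\de\sqrt s+Bs)$. It shows that
$\bar w=\sup_{t\le\tau}w(t)$ satisfies
\[
\bar w^2\le\tau\bigl[3\de(\bar w+2\ep)+3B(\bar w+2\ep)^2+8M\ep\bigr].
\]
If $6B\tau\le1$, then $\bar w\le6\de\tau+o(1)$ as $h=\tau/n\to0$, uniformly in $x$.
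Thus $\limsup_n\|Q^nu-T_\tau u\|\le6\de\tau\Lip u$, and \eqref{elln} gives
\[
|(T_\tau u-u-\tau u,m)|\le\bigl(\Xi(\tau)+c\tau^{3/2}+6\de\tau\bigr)\Lip u .
\]
Divide by $\tau$ and let $\tau\to0$, then $\de\to0$. Proposition \ref{propkey} yields
$(Au-u,m)=0$.

If $T_t$ preserves Lipschitz functions, then the Lipschitz functions in the domain of
$A$ form a dense invariant subspace. Such a subspace is a core
\cite[Proposition 1.3.3]{EK}, so $A=\bar L$.

For the last assertion let $d\ge2$, $G(x)=\min(|x|,1)I$, $b=0$ and $\nu=0$. Then
$\WC^2(x,z)\le d|x-z|$ by \eqref{Wupper}. For a Brownian motion $B_s$, the clock
$\int_0^tds/\min(|x+B_s|,1)$ is finite, strictly increasing, not less than $t$, and
continuous in $x$ in $L^1$. Time-changing $x+B_s$ by the inverse of this clock
therefore gives a Feller process, whose generator $A$ extends $(L,C_c^\infty)$. Let
$u$ have compact support, equal $|x|$ near the origin and be smooth elsewhere. By
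Ito's formula and the equation of the Bessel process, $u$ lies in the domain of $A$
and $Au=(d-1)/2$ near the origin. But $\bar Lf(0)=0$ for all $f$ in the domain of
$\bar L$. So the Lipschitz function $u$ is not in this domain.

\medskip
For ordinary diffusions with Lipschitz coefficients, a change of variables removes the
boundedness assumption (compare \cite{DR}).

\begin{prop}\label{propdiff}
Let $L=\frac12(\sigma\sigma^T\nabla,\nabla)+(b,\nabla)$, where $\sigma$ and $b$ are
globally Lipschitz and possibly unbounded. Then the closure of $(L,C_c^\infty)$
generates a Feller semigroup.
\end{prop}

\Pf Put $\langle x\rangle=\sqrt{1+|x|^2}$ and
$\iota(x)=(x/\langle x\rangle,\log\langle x\rangle)\in\R^{d+1}$. This map is proper and
injective, and $\nabla^k\iota=O(\langle x\rangle^{-k})$ for $k\ge1$. Hence the
functions $(\nabla\iota)\sigma$ and $L\iota$ are bounded, with local Lipschitz
constants $O(\langle x\rangle^{-1})$. The inverse of $\iota$ is $(y,s)\mapsto e^sy$,
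so $|x-z|\le3\langle x\rangle|\iota(x)-\iota(z)|$ whenever
$|\iota(x)-\iota(z)|\le1/10$. Therefore $(\nabla\iota)\sigma$ and $L\iota$ are bounded
Lipschitz functions of $\iota(x)$.

Extend them to bounded Lipschitz functions $\hat\sigma,\hat b$ on $\R^{d+1}$. Coupling
through a common Brownian motion shows that the corresponding diffusion operator
$\hat L$ satisfies the hypotheses of Theorem \ref{thcore}. For
$f\in C_c^\infty(\R^{d+1})$ we have $f\circ\iota\in C_c^\infty$ and
$L(f\circ\iota)=(\hat Lf)\circ\iota$. So if a finite signed measure annihilates the
range of $1-L$, its image under $\iota$ annihilates the range of $1-\hat L$, and hence
vanishes. The range of $1-L$ is thus dense, and the Hille-Yosida theorem applies.

\appendix

\section{Couplings and Lipschitz approximation}

We use the notation $Q[p]$, $Q$ and $\V_p$ of Section \ref{sec2}.

\begin{prop}\label{propfrozen}
(i) The minimum in \eqref{defW} is attained. For an optimal coupling,
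$\Delta=Y_h(q)-Y_h(p)$ satisfies $\E\Delta=h(b(q)-b(p))$ and
$\Var\Delta=h\WC^2(p,q)$.

(ii) For $f\in C_b^\infty$,
\begin{equation}\label{commut}
|(Q[q]-Q[p])f(x)|\le\sqrt{\V_p(\nabla f)(x)\Var\Delta}+\|\nabla f\|\,|\E\Delta|
+\tfrac12\|\nabla^2f\|\,\E|\Delta|^2 .
\end{equation}

(iii) Let the coefficients be continuous. Then the law of $Y(p)$ depends continuously
on $p$, and $L[p]f(x)$ is bounded and continuous in $(p,x)$ for $f\in C_b^\infty$. In
the linear case $L$ maps $C_c^\infty$ into $C_\infty$. For $f\in C_b^\infty$, bounded
Lipschitz $g$ and $nh\le1$,
\begin{equation}\label{consist}
\|Q[p]f-f-hL[p]f\|\le ch^2\sum_{i=2}^4\|\nabla^if\|,\qquad
\|Q^ng-g\|\le c\sqrt{nh}\,\Lip g .
\end{equation}
\end{prop}

\Pf (i) The infinitely divisible laws with two given marginals form a nonempty weakly
compact set, on which the cost is lower semicontinuous. The mean and the variance of a
L\'evy process are linear in time.

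(ii) Expand $f(x+Y_h(p)+\Delta)$ to the first order in $\Delta$. Then write
$\E(\nabla f(x+Y_h(p)),\Delta)$ as the product of the means plus the covariance.

(iii) The first claim follows from (i) and Doob's inequality. Dividing \eqref{commut}
by $h$ and letting $h\to0$ gives
\[
\|(L[q]-L[p])f\|\le|b(q)-b(p)|\,\|\nabla f\|+c\,\WC(p,q)\|\nabla^2f\|,
\]
which yields the continuity of $L[p]f(x)$. At a distance $R$ from the support of $f$
we have $|Lf|\le M^2\|f\|/R^2$. Further,
$\|L[p]f\|\le c(\|\nabla f\|+\|\nabla^2f\|)$, and $L[p]$ commutes with derivatives.
So Taylor's formula in $h$ gives the first bound in \eqref{consist}. For the second
one, note that the displacement of the Euler chain after $n$ steps is the sum of a
drift of size at most $Mnh$ and a martingale of variance at most $M^2nh$.

\medskip
The last statement is a variant of McShane's extension formula \cite{McS}.

\begin{prop}\label{propmcshane}
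Let $\Omega$ be a metric on $\R^d$, and let $U$ be a bounded function with
$U(y)-U(x)\le\Omega(x,y)+\eta$ for all $x,y$. Then there is a function $\tilde U$ such
that $\|\tilde U-U\|\le\eta$ and $|\tilde U(y)-\tilde U(x)|\le\Omega(x,y)$ for all
$x,y$.
\end{prop}

\Pf Take $\tilde U(y)=\inf_x[U(x)+\Omega(x,y)]$. Then $U-\eta\le\tilde U\le U$, and the
Lipschitz bound follows from the triangle inequality.

\end{document}
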